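# Hamiltonian truncation with a quasi-polynomial basis for quenches in the Ising field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian truncation gives access to real-time dynamics directly in the continuum, but its error falls only as a power of the energy cut-off, while its basis grows faster than any power. We show that this obstacle can be largely removed for quenches in the non-integrable Ising field theory, at fixed volume and on any finite time interval. With an energy cut-off alone, reproducing the state after a mass quench to accuracy $\epsilon$ requires at least $e^{c/\epsilon}$ basis states. We prove that a logarithmic cut-off on the particle number reduces this to $\exp[(4+o(1))\log^2(1/\epsilon)]$, and that the power of the logarithm is optimal among truncations of the Fock basis. The construction works in both phases and for quenches of any size. It rests on a bound for the spin field in terms of the fermion number, which also implies that real-time perturbation theory in the magnetic field has infinite radius of convergence.

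## 1 Introduction

This work concerns the cost of simulating a quantum quench in a continuum field theory. Rakovszky, Mestyán, Collura, Kormos and Takács [1] applied the truncated fermionic space approach (TFSA) [2,3] to quenches in the Ising field theory. They validated it for quenches of moderate size by comparison with exact and lattice results, after extrapolation in the energy cut-off $\Lambda$. Quenches across the transition, and fields opposing the initial magnetisation, were beyond the reach of their numerics.

Cut-off errors can be reduced by renormalisation group methods [4] and effective Hamiltonians [5]. As stressed recently in [6], these programmes yield only power-law improvements, which cannot offset the growth of the basis. In the present model, an error $\Lambda^{-s}$ still calls for $\exp(c\,\epsilon^{-1/2s})$ states at accuracy $\epsilon$. Tensor networks extend the accessible cut-offs [7], with numerical evidence for their accuracy. Rigorous truncation bounds exist for bosonic and gauge systems at fixed lattice spacing [8], but we know of none for the time evolution in the TFSA.

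Here we prove that the TFSA converges for quenches of any size, and determine its leading norm error after a mass quench. Our main result is that all states with more than $\lceil\log\Lambda\rceil$ particles can be discarded without changing this leading error. The remaining basis is asymptotically smaller than that of any power-law improvement.

Restricting the particle number is an old idea, familiar from the Tamm–Dancoff method and the two-quark approximation [9]. Number estimates are standard in constructive field theory [10], and Ref. [8] controls leakage in a quantum number through the Dyson series. The new ingredient is a number estimate for the Ising spin field, which is not polynomial in the fermions. It also proves convergence, in finite volume, of the expansion in the magnetic field whose first order was given by Delfino [11]. Real-time series for the sine-Gordon model were shown to converge by different methods in [12].

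Section 2 defines the problem and Section 3 presents the number bound. Section 4 constructs the evolution without a cut-off. Sections 5 and 6 analyse the two truncations, and Section 7 concludes. The estimates on the spin field are proved in the appendices.

## 2 The model and its truncations

### 2.1 The Hamiltonian in finite volume

We work on a circle of length $L$, set the post-quench mass to $M=1$, and write $k=\sinh\theta_k$ and $\omega_k=\cosh\theta_k$. Momenta lie in $\frac{2\pi}{L}(\mathbb Z+\frac12)$ in the Neveu–Schwarz (NS) sector and in $\frac{2\pi}{L}\mathbb Z$ in the Ramond (R) sector. The particle number $N$ is even, except in the R sector of the paramagnetic phase, where it is odd. By a Fock state we mean a basis vector with definite momentum occupations.

The Hamiltonian is

$$H=H_0+hV,\qquad H_0=E_{\rm NS/R}+\sum_k\omega_ka_k^\dagger a_k,\qquad V=\int_0^L U_x\,\sigma\,U_x^*\,dx ,$$

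where $U_x$ is the translation operator. The two vacuum energies are shifted by a common constant so that $H_0\ge0$. The Hermitian spin field $\sigma$ connects the sectors, with matrix elements [3,13]

$$
\begin{aligned}
{}_{\rm NS}\langle k_1\dots k_m|\sigma|p_1\dots p_n\rangle_{\rm R}
={}&c_L\,i^{\lfloor\frac{m+n}2\rfloor}\prod_a\frac{e^{-\kappa_{k_a}}}{\sqrt{L\omega_{k_a}}}\prod_b\frac{e^{\kappa_{p_b}}}{\sqrt{L\omega_{p_b}}}\prod_{a,b}\coth\frac{\theta_{k_a}-\theta_{p_b}}2\\
&\times\prod_{a<a'}\tanh\frac{\theta_{k_a}-\theta_{k_{a'}}}2\prod_{b<b'}\tanh\frac{\theta_{p_b}-\theta_{p_{b'}}}2 .
\end{aligned}\tag{2.1}
$$

Here $c_L>0$ is a constant and

$$\kappa_k=\int\frac{d\theta}{2\pi}\,\frac{\log\tanh(\frac L2\cosh\theta)}{\cosh(\theta_k-\theta)} .$$

As in [1], these formulas define the model.

### 2.2 Quenches and truncated evolution

The system starts in a ground state with mass $M_0$ and zero field. A negative $M_0$ denotes a quench from the other phase. The initial state $\Psi_0$ is a normalised combination, with non-zero NS component, of the sector vectors [14]

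$$\prod_{k>0}\big(\cos\varphi_k+i\sin\varphi_k\,a_k^\dagger a_{-k}^\dagger\big)|0\rangle,\qquad 2\varphi_k=\arctan\frac{M_0}k-\arctan\frac Mk .\tag{2.2}$$

The Ramond zero mode is filled when the parity requires it. The exact state is $\Psi(t)=e^{-iHt}\Psi_0$, and the magnetisation is $\langle\sigma(t)\rangle=\langle\Psi(t),V\Psi(t)\rangle/L$.

For a finite set $\mathcal B$ of Fock states with projector $\Pi$, the truncated state is

$$\Psi_{\mathcal B}(t)=e^{-it\,\Pi H\Pi}\,\Pi\Psi_0 .$$

We write $\Psi_\Lambda$ for the standard choice $H_0\le\Lambda$, and $\Psi_{\Lambda,n}$ when $N\le n$ is imposed as well. Our counts of states hold with or without the restriction to zero total momentum.

Positive constants $C,c$ may depend on $L$, $M_0$ and the exponents fixed in a statement. In Sections 5 and 6.2 they may also depend on $h$ and on the final time $t_0$. They never depend on a cut-off.

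## 3 A particle-number bound for the spin field

Let $V_{mn}$ be the block of $V$ from $n$ particles to $m$ particles.

**Theorem 1.** *Let $z>1$ and $\gamma$ satisfy*

$$\gamma_z:=\frac18+\frac{z^2-1}{2\pi}<\gamma<\frac12 .$$

*Then*

$$\|V_{mn}\|\le C\,(1+m+n)^\gamma\,z^{-|m-n|}.\tag{3.1}$$

The energies of the particles do not enter. The exponent $\gamma$ can be taken arbitrarily close to the scaling dimension $1/8$. At the other end of the range, $z=1.82$ is allowed, since $\gamma_{1.82}<0.494$.

The mechanism is that $\sigma$ is large only when a particle is close to its position. Identify both one-particle spaces with $L^2(I)$, where $I=[-L/2,L/2]$, through the plane waves $L^{-1/2}e^{ikX}$. Let $w_r$ be multiplication by the indicator of $r<|X|<L/2$. Its second quantisation $\Gamma(w_r)$ projects on states with no particle within distance $r$ of the origin.

**Proposition.** *For $0<r\le r_*:=\min(1,L/4)$ there are operators $\sigma_r$ from the R to the NS sector with the following properties.*

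1. *$\Gamma(w_{r'})\sigma_r\Gamma(w_{r'})=\sigma_{r'}$ for $r\le r'\le r_*$.*
2. *The matrix elements of $\sigma_r$ between Fock states tend to (2.1) as $r\to0$.*
3. *$\|(\sigma_r)_{mn}\|\le C\,r^{-\gamma}z^{-|m-n|}$.*

The Proposition is proved in Appendices A–C.

*Proof of Theorem 1.* Put $r_j=2^{-j}r_*/(1+m+n)$ and $\Gamma_j=\Gamma(w_{r_j})$. By properties 1 and 2, between finite combinations of Fock states,

$$\sigma=\sigma_{r_0}+\sum_{j\ge0}\big[(1-\Gamma_j)\sigma_{r_{j+1}}+\Gamma_j\sigma_{r_{j+1}}(1-\Gamma_j)\big].$$

The projector $1-\Gamma_j$ is bounded by the number of particles in an arc of length $2r_j$. Integrating over the position of the arc gives, for a unit $m$-particle vector $\Phi$,

$$\int_0^L\|(1-\Gamma_j)U_x^*\Phi\|^2\,dx\le2r_jm .$$

Let $\Phi'$ be a unit $n$-particle vector. Property 3 and the Cauchy–Schwarz inequality in $x$ give

$$\int_0^L|\langle U_x^*\Phi,\sigma U_x^*\Phi'\rangle|\,dx\le Cz^{-|m-n|}\Big[r_0^{-\gamma}+\sum_{j\ge0}r_j^{-\gamma}\sqrt{r_j(m+n)}\Big].$$

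The bracket is at most $C(1+m+n)^\gamma\sum_j2^{-j(1/2-\gamma)}$, and the sum converges. The blocks from NS to R follow by taking adjoints. ∎

## 4 Time evolution without a cut-off

Define $\|\psi\|_a=\|e^{aN}\psi\|$ and fix $0<a_0<\log z$. Since $1+m+n\le(1+n)(2+|m-n|)$, Theorem 1 and Young's convolution inequality give

$$\|V\psi\|_a\le C\|(1+N)^\gamma\psi\|_a,\qquad 0\le a\le a_0 .\tag{4.1}$$

The Pauli principle implies $N^2\le C(1+H_0)$. Choosing $\gamma=1/4$ and applying Hölder's inequality, we obtain

$$\|V\psi\|\le C\|(1+H_0)^{1/8}\psi\|\le C\|(1+H_0)\psi\|^{1/8}\|\psi\|^{7/8}.\tag{4.2}$$

By the Kato–Rellich theorem, $H$ is self-adjoint on the domain of $H_0$ and bounded below for every real $h$. The two graph norms are equivalent, so $H$ has compact resolvent.

Consider the Dyson coefficients

$$\Psi^{(j)}(t)=(-i)^j\int_{0<t_j<\dots<t_1<t}e^{-iH_0(t-t_1)}Ve^{-iH_0(t_1-t_2)}\cdots Ve^{-iH_0t_j}\Psi_0\,d^jt .$$

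**Theorem 2.** *Let $z,\gamma$ be as in Theorem 1 and let $0<a<\log z$. For all real $h$ and all $t\ge0$,*

$$\Psi(t)=\sum_{j\ge0}h^j\Psi^{(j)}(t),\qquad\|\Psi^{(j)}(t)\|_a\le C\,\frac{(Ct)^j}{(j!)^{1-\gamma}} .\tag{4.3}$$

*Moreover, uniformly in the truncation $\mathcal B$,*

$$\|\Psi(t)\|_a+\|\Psi_{\mathcal B}(t)\|_a\le Ce^{Ch^2t^2}.\tag{4.4}$$

*Proof.* We use Ovsyannikov's method of a scale of norms [15]. Choose $a_0\in(a,\log z)$. Since $\sin^2\varphi_k=O(k^{-2})$, the product $\prod_k[1+(e^{4a_0}-1)\sin^2\varphi_k]$ converges, and $\|\Psi_0\|_{a_0}$ is finite.

Eq. (4.1) implies $\|V\psi\|_b\le C\delta^{-\gamma}\|\psi\|_{b+\delta}$ for $0\le b<b+\delta\le a_0$. The free evolution preserves all these norms. We use $\delta=(a_0-a)/j$ for each of the $j$ factors of $V$. The integration region has volume $t^j/j!$, and $j^j\le e^jj!$, which proves the bound in (4.3).

The sum $\phi(t)$ of the series is continuous in $\|\cdot\|_a$ and solves Duhamel's integral equation. If $H\chi=E\chi$, pairing that equation with $\chi$ and differentiating gives $i\partial_t\langle\chi,\phi\rangle=E\langle\chi,\phi\rangle$. The eigenvectors of $H$ are complete, so $\phi=\Psi$.

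The projector $\Pi$ commutes with $N$ and $H_0$. The truncated Dyson series therefore obeys the same bounds. Finally, $\gamma<1/2$ and $\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$ give (4.4). ∎

By (4.1) and (4.3), the magnetisation and the Loschmidt echo $|\langle\Psi_0,\Psi(t)\rangle|^2$ extend to entire functions of $h$. This includes the confining phase, for either sign of the field. Since $t$ and $L$ are fixed, there is no conflict with the non-analytic dependence of the infinite-volume meson masses on $h$.

## 5 Truncation in energy

We next determine the error of the standard method. Let $P$ project on $H_0\le\Lambda$, and put $Q=1-P$.

**Theorem 3.** *For every real $h$, uniformly in $0\le t\le t_0$,*

$$\lim_{\Lambda\to\infty}\Lambda\|Q\Psi(t)\|^2=\lim_{\Lambda\to\infty}\Lambda\|\Psi(t)-\Psi_\Lambda(t)\|^2=c_*,\qquad c_*=\frac{L(M_0-M)^2}{4\pi}.\tag{5.1}$$

*Proof.* Fix $0<\delta<1$.

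*The initial tail.* In each sector, the pairs in (2.2) are occupied independently. A pair has energy $2\omega_k$ and probability $q_k=\sin^2\varphi_k\sim(M_0-M)^2/4k^2$. The probability that some occupied pair has energy above $\Lambda$ is therefore $(c_*+o(1))/\Lambda$.

Conversely, if the total energy exceeds $\Lambda$, one of three events occurs:

- A pair has energy above $(1-\delta)\Lambda$.
- Two pairs have energies above $\Lambda^{2/3}$. This has probability $O(\Lambda^{-4/3})$.
- The pairs below $\Lambda^{2/3}$ carry more than $\delta\Lambda-C$. Their total energy has second moment $O(\Lambda^{2/3})$, so this has probability $O(\delta^{-2}\Lambda^{-4/3})$.

As $\delta$ is arbitrary, $\Lambda\|Q\Psi_0\|^2\to c_*$.

*Comparison of spectral projectors.* Let $F_-$ and $F_+$ project on $H\le(1-\delta)\Lambda$ and $H>(1+\delta)\Lambda$, and put $F_0=1-F_--F_+$. Eq. (4.2) gives $\|VP\|+\|VF_-\|\le C\Lambda^{1/8}$. As in the Davis–Kahan theorem [16], the separation of the spectra controls the overlap. Differentiating $e^{-sH_0}QF_-e^{sH}$ shows that

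$$QF_-=-h\int_0^\infty e^{-sH_0}QVF_-e^{sH}\,ds .$$

The same argument applies to $e^{sH_0}PF_+e^{-sH}$. Hence

$$\|QF_-\|+\|PF_+\|\le C\delta^{-1}\Lambda^{-7/8}.\tag{5.2}$$

It follows that every unit vector $\phi$ satisfies

$$\|F_+\phi\|-C\delta^{-1}\Lambda^{-7/8}\le\|Q\phi\|\le\|(1-F_-)\phi\|+C\delta^{-1}\Lambda^{-7/8}.$$

Take $\phi=\Psi_0$, and let $\Lambda\to\infty$ and then $\delta\to0$. This shows that the weight of $\Psi_0$ in $H>\Lambda$ is also $(c_*+o(1))/\Lambda$. That weight is conserved, so the same inequalities with $\phi=\Psi(t)$ give the first limit in (5.1).

*The dynamical error.* With $D(t)=Pe^{-iHt}-e^{-itPHP}P$ we have

$$\|\Psi(t)-\Psi_\Lambda(t)\|^2=\|Q\Psi(t)\|^2+\|D(t)\Psi_0\|^2 .$$

Duhamel's formula and (5.2) give

$$\|D(t)F_-\|\le|h|t\,\|VP\|\,\|QF_-\|\le C\delta^{-1}\Lambda^{-3/4}.$$

Also $\|D(t)F_+\|\le2\|PF_+\|$ and $\|D(t)F_0\Psi_0\|\le2\|F_0\Psi_0\|$. Since $\Lambda\|F_0\Psi_0\|^2\to2\delta c_*/(1-\delta^2)$, letting $\delta\to0$ proves $\Lambda\|D(t)\Psi_0\|^2\to0$. ∎

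The first limit in (5.1) bounds the distance from $\Psi(t)$ to every vector in the truncated space. No counterterm can therefore improve this error while the state remains in that space.

For $M_0\ne M$, accuracy $\epsilon$ requires $\Lambda\ge(c_*-o(1))\epsilon^{-2}$. Every subset of the lowest $\lfloor c\sqrt\Lambda\rfloor$ NS pairs gives a zero-momentum state below the cut-off. The standard basis thus contains at least $e^{c/\epsilon}$ states.

## 6 Truncation in energy and particle number

### 6.1 A quasi-polynomial basis

Almost all of these states are unnecessary.

**Theorem 4.** *With $C$ independent of $h,t,\Lambda$ and $n$,*

$$\|\Psi_\Lambda(t)-\Psi_{\Lambda,n}(t)\|\le Ce^{Ch^2t^2}\,(1.8)^{-n}.\tag{6.1}$$

*Fix $h$ and $t_0$, and let $\mathcal B$ be defined by $\Lambda=(c_*+1)\epsilon^{-2}$ and $n=\lceil\log\Lambda\rceil$. For sufficiently small $\epsilon$,*

$$\sup_{0\le t\le t_0}\|\Psi(t)-\Psi_{\mathcal B}(t)\|\le\epsilon,\qquad|\mathcal B|\le\exp\big[(4+o(1))\log^2(1/\epsilon)\big].\tag{6.2}$$

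*The magnetisation and the Loschmidt echo are then reproduced with error $O(\epsilon)$.*

*Proof.* Let $\Pi_>$ project on $N>n$. By Duhamel's formula,

$$\|\Psi_\Lambda(t)-\Psi_{\Lambda,n}(t)\|\le\|\Pi_>\Psi_\Lambda(t)\|+|h|\int_0^t\|V\Pi_>\Psi_\Lambda(s)\|\,ds .$$

Take $z=1.82$ and $e^a=1.81$. By (4.1), both norms on the right are at most $C(1.8)^{-n}\|\Psi_\Lambda\|_a$. Eq. (4.4) then gives (6.1).

Since $\log1.8>1/2$, the choice $n=\lceil\log\Lambda\rceil$ makes (6.1) $o(\Lambda^{-1/2})$. Theorem 3 now gives the error bound in (6.2).

Each sector has at most $L\Lambda/\pi+1$ modes below the cut-off, so $|\mathcal B|\le2(L\Lambda/\pi+2)^n$. This is the stated size.

For the magnetisation, use

$$|\langle\Psi,V\Psi\rangle-\langle\Psi_{\mathcal B},V\Psi_{\mathcal B}\rangle|\le\epsilon\,(\|V\Psi\|+\|V\Psi_{\mathcal B}\|)$$

together with (4.1) and (4.4). The echo is the expectation value of a bounded operator. ∎

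The new Hamiltonian is a submatrix of the usual TFSA matrix, so no new matrix elements are required.

### 6.2 Optimality

A different selection of Fock states cannot lower the power of the logarithm in (6.2), even when only the field is quenched.

**Theorem 5.** *Let $M_0=M$, $h\ne0$ and $t_0>0$. Suppose that a set $\mathcal B$ of Fock states satisfies $\|(1-\Pi)\Psi(t)\|\le\epsilon$ for all $t\in[0,t_0]$. Then, for sufficiently small $\epsilon$,*

$$|\mathcal B|\ge\exp\big[c\log^2(1/\epsilon)\big].$$

*Proof.* Choose a large $J$ such that $J+1$ is an allowed Ramond particle number. Let $\mathcal S_J$ consist of the R states with momenta $2\pi n_j/L$, where

$$4^j\le n_j<2\cdot4^j\quad(1\le j\le J),\qquad n_0=-\sum_{j=1}^Jn_j .$$

There are $|\mathcal S_J|=\prod_j4^j=2^{J(J+1)}$ such states. Each has zero momentum and energy at most $C4^J$.

Since $n_{j+1}>2n_j$ for $j\ge1$ and $n_0<0$, the rapidities satisfy $|\theta_j-\theta_{j'}|\ge c|j-j'|$. The product of hyperbolic tangents in (2.1) thus has modulus at least

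$$\Big[\prod_{d\ge1}\tanh(cd/2)\Big]^{J+1}\ge C^{-J}.$$

The squared one-particle factors multiply to at least $C^{-J}\prod_j4^{-j}$. The R component of $V\Psi_0$ comes from the NS vacuum alone. Therefore

$$|\langle b,V\Psi_0\rangle|^2\ge C^{-J}/|\mathcal S_J|\qquad(b\in\mathcal S_J).$$

Suppose $|\mathcal B|\le|\mathcal S_J|/2$, and let $\Pi'$ project on $\mathcal S_J\setminus\mathcal B$. Then $\Pi'\Psi_0=0$ and $\|\Pi'V\Psi_0\|\ge C_1^{-J}$.

For this quench $\Psi_0$ lies in the domain of $H$, so (4.2) gives $\|V(\Psi(s)-\Psi_0)\|\le Cs^{7/8}$. Duhamel's formula yields

$$\|\Pi'\Psi(t)\|=|h|\Big\|\int_0^te^{iH_0s}\Pi'V\Psi(s)\,ds\Big\|\ge|h|t\,\big(C_1^{-J}-C4^Jt-Ct^{7/8}\big).$$

Set $t=C_2^{-J}$ with $C_2$ large. For large $J$, this time is below $t_0$ and the right-hand side is at least $C_3^{-J}$, for some $C_3>1$. Hence $\epsilon<C_3^{-J}$ forces $|\mathcal B|>2^{J(J+1)-1}$. Taking the largest admissible $J$ with this property proves the claim. ∎

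## 7 Conclusions

We have proved that Hamiltonian truncation reproduces the quench dynamics of the Ising field theory for quenches of any size, including those beyond the numerical range of [1]. A particle-number cut-off lowers the logarithm of the basis size to $O(\log^2(1/\epsilon))$, compared with at least $c/\epsilon$ for an energy cut-off after a mass quench. No selection of Fock states achieves a lower order in general. The same estimate makes the expansion in the magnetic field convergent for all fields and times.

These results hold at fixed volume and on a finite time interval. We have not evaluated the prefactors or performed simulations, so the gain at a given practical cut-off remains to be measured. The $1/\Lambda$ law (5.1) concerns the squared norm error, and does not establish the extrapolation formula used for observables in [1]. The late-time fate of the oscillations observed there is also outside the scope of our bounds.

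## A Gaussian operators

### A.1 Norm inequalities

Let $\mathfrak h,\mathfrak h'$ be real Hilbert spaces. A triple of bounded operators $\mathcal K=(A,T,B)$, with $A$ and $B$ antisymmetric, defines the antisymmetric operator

$$\mathcal K=\begin{pmatrix}A&T\\-T^t&B\end{pmatrix}\quad\text{on }\mathfrak h\oplus\mathfrak h'.$$

Define $G[\mathcal K]$, from the Fock space of $\mathfrak h'$ to that of $\mathfrak h$, by

$$\langle f_1\wedge\dots\wedge f_m,\;G[\mathcal K]\,f_{m+1}\wedge\dots\wedge f_{m+n}\rangle=\operatorname{Pf}\langle f_a,\mathcal Kf_b\rangle ,$$

with value zero for odd $m+n$. Equivalently, $G$ is the exterior exponential $e^\Omega$ of the two-form associated with $\mathcal K$, read as an operator. Its norm may be infinite, and is unchanged by complexification. Norm bounds pass to weak limits of $\mathcal K$, because the matrix elements converge.

Counting factors in the Pfaffian gives $z^NG[A,T,B]z^{-N}=G[z^2A,T,z^{-2}B]$. Therefore

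$$\|G_{mn}\|\le z^{-|m-n|}\,\mathcal N(\mathcal K),\qquad\mathcal N(\mathcal K):=\max_\pm\|G[z^{\pm2}A,T,z^{\mp2}B]\| .\tag{A.1}$$

We need three rules.

**(G1) Contractions.** For real contractions $\alpha,\beta$, passing to $(\alpha A\alpha^t,\alpha T\beta^t,\beta B\beta^t)$ replaces $G$ by $\Gamma(\alpha)G\Gamma(\beta)^t$. This does not increase $\mathcal N$.

**(G2) Direct sums.** The operator of a direct sum is the tensor product, up to the unitary sign $(-1)^{m_1m_2}$, where $m_1,m_2$ are the outgoing particle numbers. Thus $\mathcal N$ is submultiplicative. If $\|T\|\le1$ then $\mathcal N(0,T,0)=1$, since $G[0,T,0]=(-1)^{N(N-1)/2}\Gamma(T)$.

**(G3) Trace-class perturbations.** Let $\|\mathcal K'\|_1$ be the sum of the trace norms of the three entries. Then

$$\mathcal N(\mathcal K+\mathcal K')\le\mathcal N(\mathcal K)\,e^{z^2\|\mathcal K'\|_1}.$$

To see this, note that exterior multiplication by $u\in\mathfrak h$ sends $G$ to $a^\dagger(u)G$. For $u\in\mathfrak h'$ it sends $G$ to $(-1)^NGa(u)$. Either operation multiplies the norm by at most $\|u\|$. Since $e^{\Omega+u\wedge v}=(1+u\wedge v)\wedge e^\Omega$, adding $u\wedge v$ costs a factor of at most $1+\|u\|\|v\|$. Apply this to the singular value decompositions of the entries of $\mathcal K'$.

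### A.2 The spin field

The Gaussian form of $\sigma$ is well known [17]. It follows from (2.1) by Schur's identity

$$\operatorname{Pf}\frac{x_a-x_b}{x_a+x_b}=\prod_{a<b}\frac{x_a-x_b}{x_a+x_b},$$

with $x=e^\theta$ in the NS sector and $x=-e^\theta$ in the R sector.

On $L^2(\mathbb R,dk)$ define the kernels

$$A=\frac{1}{2\pi\sqrt{\omega_k\omega_p}}\,\frac{k-p}{\omega_k+\omega_p},\qquad T=\frac{1}{2\pi\sqrt{\omega_k\omega_p}}\,\frac{\omega_k+\omega_p}{k-p}=T_0+T_1,$$

where

$$T_0=\frac1{\pi(k-p)},\qquad T_1=\frac1{2\pi\sqrt{\omega_k\omega_p}}\,\frac{k+p}{\omega_k+\omega_p}\,\frac{\sqrt{\omega_k}-\sqrt{\omega_p}}{\sqrt{\omega_k}+\sqrt{\omega_p}} .$$

Poles are principal values. On $L^2(\mathbb R,d\theta)$, the operators $A$ and $T$ are convolutions with $\frac1{2\pi}\tanh\frac\theta2$ and $\frac1{2\pi}\coth\frac\theta2$.

For a kernel $S$, let $S^L$ be the matrix $\frac{2\pi}LS(k,p)$ on the appropriate quantised momenta, and put

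$$\mathcal K^L=\big((e^{-\kappa}Ae^{-\kappa})^L,\ (e^{-\kappa}Te^{\kappa})^L,\ (e^{\kappa}Ae^{\kappa})^L\big).$$

Apart from $c_L$ and a phase that is constant on each block, (2.1) with $m+n$ even consists of the Pfaffians of $\mathcal K^L$. For $m+n$ odd, add a variable $x_0\to\infty$ to Schur's identity. This replaces $e^\Omega$ by $\xi\wedge e^\Omega$, where $\xi=(e^{-\kappa},e^{\kappa})/\sqrt{L\omega}$.

In position space, $T_0$ on the line and $T_0^L$ on $I$ are both multiplication by $i\,\mathrm{sgn}X$. For the latter, use

$$\int_Ii\,\mathrm{sgn}(X)\,e^{-iqX}dX=\frac2q,\qquad q\in\frac{2\pi}L\Big(\mathbb Z+\frac12\Big).$$

We regard $L^2(I)$ as a subspace of $L^2(\mathbb R)$. Reality in momentum space means $f(-X)=\overline{f(X)}$, so this inclusion and $w_r$ are real maps.

## B Trace-norm estimates

Write $w=w_r$ and $\ell=\log(2/r)$. A smooth function $v(k)$ has *order* $s$ if $|\partial^av|\le C_a\omega_k^{s-a}$ for all $a$. A smooth kernel has order $(s,s')$ if

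$$|\partial_k^a\partial_p^bS|\le C_{ab}\,\omega_k^{s-a}\omega_p^{s'-b}.$$

The constants are required to be independent of $r$. By their explicit forms, $A$ and $T_1$ have order $(-\frac12,-\frac12)$.

**Lemma B.1.** *The quotient $[v(k)-v(p)]/(k-p)$ has order $(-\frac12,-\frac12)$ if $v$ has order $0$. It has order $(-1,-1)$ if $v$ has order $-1$.*

*Proof.* If $|k-p|\ge\frac12\max(\omega_k,\omega_p)$, differentiate the quotient directly. Otherwise the values of $\omega$ between $k$ and $p$ are comparable, and we differentiate the representation $\int_0^1v'(p+s(k-p))\,ds$. ∎

**Lemma B.2.** *Let $S$ have order $(-\frac12,-\frac12)$. Then $S$ and $S^L$ have integrable position-space kernels. Their restrictions $wSw$ and $wS^Lw$ are trace class, and*

$$\|w(S^L-S)w\|_1\le C\sqrt\ell .\tag{B.1}$$

*Furthermore, $\|wSw\|_1\le C\sqrt\ell$ in either of the following cases:*

*(i) $S$ has order $(-1,-\frac12)$ or $(-\frac12,-1)$;*

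*(ii) $S$ vanishes whenever both $|k|\le1/r$ and $|p|\le1/r$.*

*Proof.* We begin with functions of one variable. Let $\check v$ be the unitary Fourier transform of $v$, and let $v^L\in L^1(I)$ have Fourier coefficients $\sqrt{2\pi/L}\,v(k)$. When $\check v$ is integrable, $v^L(X)=\sum_j(\pm1)^j\check v(X+jL)$. Plancherel's identity $\|X\check v\|_2=\|v'\|_2$ and the Cauchy–Schwarz inequality give

$$\|w\check v\|_2\le\frac{\|v'\|_2}r,\qquad\|v^L-\check v\|_{L^2(I)}\le C\|v'\|_2,\qquad\|\check v\|_{L^1}^2\le C\|v\|_2\|v'\|_2 .\tag{B.2}$$

Suppose $v$ has order $-\frac12$. The last inequality bounds its dyadic piece at $\omega\sim2^j$ by $C2^{-j/2}$ in $L^1$, so $\check v$ is integrable.

Choose a smooth $\chi$ equal to one on $[-1,1]$ and supported in $[-2,2]$. Then

$$\|v\,\chi(rk)\|_2\le C\sqrt\ell,\qquad\|[v(1-\chi(rk))]'\|_2\le Cr,\qquad\|v'\|_2\le C .$$

With (B.2), these bounds give

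$$\|w\check v\|_2+\|wv^L\|_2\le C\sqrt\ell .\tag{B.3}$$

Now split $S$ by a smooth dyadic partition in $k$, with the $j$th piece supported in $|k|\le2^{j+1}$. Expand that piece in a Fourier series on $|k|\le2^{j+2}$. Three integrations by parts give

$$S(k,p)=\sum_{j\ge0}\sum_{q\in\mathbb Z}\frac{u_{jq}(k)\,v_{jq}(p)}{(1+|q|)^3},\qquad u_{jq}=2^{-j/2}\chi(2^{-j-1}k)\,e^{i\pi qk/2^{j+2}} .\tag{B.4}$$

The $v_{jq}$ have order $-\frac12$ uniformly in $j$ and $q$. Also $\|u_{jq}\|_2\le C$ and $\|u_{jq}'\|_2\le C(1+|q|)2^{-j}$.

By (B.2), the series converges in $L^1$ in position space. Consequently $S^L$ is the periodisation of $S$ in both variables, with the signs appropriate to the sectors. After restriction by $w$, the terms with a given $j$ have total trace norm at most

$$C\sqrt\ell\,\min\big(1,(r2^j)^{-1}\big).\tag{B.5}$$

This is summable in $j$, which proves the trace-class property.

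Let $\mathsf p_1,\mathsf p_2$ denote periodisation in the two variables. On $I\times I$,

$$S^L-S=(\mathsf p_1-1)\mathsf p_2S+(\mathsf p_2-1)S .$$

By (B.2)–(B.4), the first term contributes at most $C\sqrt\ell\sum_j2^{-j}$. For the second term, expand in $p$ instead of $k$. This proves (B.1).

In case (i), expanding in the variable of order $-1$ gives an extra factor $2^{-j/2}$ in (B.5).

In case (ii), split $S=S(1-\chi(2rk))+S\chi(2rk)$. The first part is supported in $|k|\ge1/2r$ and the second in $|p|\ge1/r$. Expand each in its large variable. Only terms with $2^j\ge1/4r$ occur, and (B.5) sums to $C\sqrt\ell$. ∎

## C Proof of the Proposition

### C.1 A solvable model with periodic rapidity

Let $\mathcal K^\Theta$ be the restriction of $(A,T,A)$ to $|\theta|\le\Theta$. We first show that

$$\mathcal N(\mathcal K^\Theta)\le Ce^{\gamma_z\Theta}.\tag{C.1}$$

We compare it with a model on a rapidity circle, in the spirit of the elliptic parametrisation of the Ising lattice.

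Put $Y=2\Theta+1$. For $f=\coth(\theta/2)$ or $\tanh(\theta/2)$, with the upper or lower sign respectively, define

$$f^\circ=f-\mathrm{sgn}\,\theta=2\,\mathrm{sgn}\,\theta\sum_{n\ge1}(\pm1)^ne^{-n|\theta|},\qquad f^Y(\theta)=f(\theta)+\sum_{j\ne0}(-1)^jf^\circ(\theta+jY).$$

On $|\theta|<Y$, the function $f^Y$ is antiperiodic under a shift by $Y$.

On $[-\Theta,\Theta]^2$, the term $(j,n)$ of $(f^Y-f)(\theta-\theta')$ has rank one. Its trace norm is at most $e^{-n|j|Y+2n\Theta}/n\le e^{-n|j|}$. By (G3) and (G1), it therefore suffices to bound the model with kernels $f^Y/2\pi$ on $[-Y/2,Y/2]$.

Its modes are $e^{\pm i\nu\theta}$, with $\nu=(2j+1)\pi/Y$ and $j\ge0$. The eigenvalue on $e^{i\nu\theta}$ is

$$-\frac i\pi\Big[\frac1\nu+\int_0^\infty f^\circ(\theta)\sin\nu\theta\,d\theta\Big].$$

This equals $-i\tau$ for the coth kernel and $-is$ for the tanh kernel, where

$$\tau=\coth\pi\nu,\qquad s=1/\sinh\pi\nu,\qquad\tau^2-s^2=1 .$$

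On the real plane spanned by $\cos\nu\theta$ and $\sin\nu\theta$, the triple is $(s\mathsf J,\tau\mathsf J,s\mathsf J)$, where $\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

After weighting by $z$, the one-particle block of $G$ is $\tau\mathsf J$. The $4\times4$ Pfaffian is $s^2-\tau^2=-1$, so the even block is

$$\begin{pmatrix}1&-z^{\mp2}s\\-z^{\pm2}s&-1\end{pmatrix}.$$

At $z=1$ this is $\tau$ times an orthogonal matrix. In general, its norm is therefore at most $\tau+(z^2-1)s$. By (G2), the full model satisfies

$$\log\mathcal N\le\sum_\nu\Big[\log\coth\pi\nu+\frac{z^2-1}{\cosh\pi\nu}\Big]\le\frac Y{2\pi}\Big[\frac\pi8+\frac{z^2-1}2\Big]+(z^2-1).$$

The last bracket is the integral of the summand over $(0,\infty)$. We used the midpoint inequality for the convex first term and monotonicity for the second. The right-hand side is $\gamma_z\Theta+O(1)$, which proves (C.1).

### C.2 Comparison with the finite-volume spin field

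*From the circle to the line.* Every $\theta$-derivative of $\kappa$ is $O(1/\cosh\theta)$, by its integral representation. Thus $e^{\pm\kappa}-1$ has order $-1$.

The factors $e^{\pm\kappa}$ therefore change $A$ and $T_1$ by sums of kernels of type (i) in Lemma B.2. They change $T_0$ by

$$e^{-\kappa_k}\,\frac{e^{\kappa_p}-e^{\kappa_k}}{\pi(k-p)},$$

which is also of type (i), by Lemma B.1. Since $wT_0^Lw=wT_0w$, Lemma B.2 gives

$$\|w[\mathcal K^L-(A,T,A)]w\|_1\le C\sqrt\ell .\tag{C.2}$$

*Separating high momenta.* Choose a smooth even function $\vartheta$, equal to $0$ on $[-1,1]$ and to $\pi/2$ outside $[-2,2]$. Put $\eta=\cos\vartheta(rk)$ and $\tilde\eta=\sin\vartheta(rk)$, and define

$$\mathcal K'=(\eta A\eta,\ \eta T\eta+\tilde\eta T_0\tilde\eta,\ \eta A\eta).$$

The entries of $(A,T,A)-\mathcal K'$ are sums of the kernels

$$A(1-\eta_k\eta_p),\qquad T_1(1-\eta_k\eta_p),\qquad\frac{\eta_k(\eta_k-\eta_p)+\tilde\eta_k(\tilde\eta_k-\tilde\eta_p)}{\pi(k-p)} .$$

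They have order $(-\frac12,-\frac12)$ uniformly in $r$, the last by Lemma B.1. All are of type (ii). Together with (C.2), this gives

$$\|w(\mathcal K^L-\mathcal K')w\|_1\le C\sqrt\ell .$$

Take $\sinh\Theta=2/r$. The triple $w\mathcal K'w$ is the image of $\mathcal K^\Theta\oplus(0,T_0,0)$ under the map $(f,g)\mapsto w(\eta f+\tilde\eta g)$. This map is a contraction because $\eta^2+\tilde\eta^2=1$, and $\|T_0\|=1$. Rules (G1)–(G3) and (C.1) now give

$$\mathcal N(w\mathcal K^Lw)\le C\,r^{-\gamma_z}e^{C\sqrt\ell}\le C\,r^{-\gamma}.\tag{C.3}$$

*Definition of $\sigma_r$.* In the representation of Appendix A.2, replace $\mathcal K^L$ by $w\mathcal K^Lw$ and $\xi$ by $w\xi$, keeping the constant and the phases of (2.1).

Property 1 follows from (G1) and $w_{r'}w_r=w_{r'}$.

For property 2, note that $T_0^L$ is a bounded multiplication operator. All other kernels, and $\xi$, are integrable in position space. Their plane-wave matrix elements converge as $r\to0$ by dominated convergence, and so do the Pfaffians.

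For even $m+n$, property 3 follows from (A.1) and (C.3). For odd $m+n$, exterior multiplication by $w\xi$ shifts one particle number by one and costs a factor $C\sqrt\ell$, by (B.3). This is absorbed by the strict inequality $\gamma>\gamma_z$. ∎
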